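# Cutting and pruning random trees for an unbounded number of rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackl, Heuberger, Kropf and Prodinger found the mean, the variance and a central limit theorem for the size of a random plane tree after a fixed number r of rounds of leaf cutting. We let r grow with the size n, for every critical Galton–Watson tree of finite variance. The size is asymptotically normal exactly when r = o(√n). Under a third moment, the error of the normal approximation has exact order r/√n. When r is of order √n, we obtain an explicit non-Gaussian limit. The Gaussian results come from one local limit theorem that is uniform over all hereditary reductions with small survival probability.

## 1. Introduction

Trees are finite, rooted and ordered. We write $|t|$ for the number of vertices of $t$, and $t_v$ for the fringe subtree consisting of $v$ and its descendants.

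Fix an offspring variable $\xi$ with $p_j=P(\xi=j)$, mean 1, variance $\sigma^2\in(0,\infty)$ and span $d=\gcd\{j:p_j>0\}$. Let $T$ be the Galton–Watson tree, and let $T_n$ be $T$ conditioned on $|T|=n$. We consider only $n$ for which this event has positive probability. Uniform plane trees are the case $p_j=2^{-j-1}$.

The positive constants $c,C$, and those implicit in $\asymp$, depend only on $\xi$. We write $\varphi,\Phi$ for the standard normal density and distribution function.

The paper [1] studies four reductions. One round deletes:

- **(L)** all leaves;
- **(P)** all vertices whose fringe subtree is a path;
- **(OL)** all leaves that are leftmost children;
- **(OP)** all leftmost children whose fringe subtree is a path.

Here a path is a tree in which every vertex has at most one child. Let $R_{n,r}$ be the number of vertices of $T_n$ left after $r$ rounds.

### Earlier results

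For plane trees, reduction (L) and **fixed** $r$, Theorems 1 and 2 of [1] give
$$ER_{n,r}=\frac n{r+1}+O_r(1),\qquad \operatorname{Var}R_{n,r}=\frac{r(r+2)}{6(r+1)^2}\,n+O_r(1),$$
and a central limit theorem with error $O_r(n^{-1/2})$. Central limit theorems for (P) and (OL) are also proved there.

Hackl, Heuberger and Wagner [2] extended the results for (L) to offspring laws with an exponential moment. They also showed that the variance constant tends to $1/(3\sigma^2)$ if one lets $r\to\infty$ after $n\to\infty$. Janson's theorem on local functionals [3] gives the central limit theorem for (L) under finite variance. Ralaivaosaona, Šileikis and Wagner [4, Theorem 13] proved it for all four reductions when $E\xi^3<\infty$.

All these results concern fixed $r$. I know of no earlier distributional result for these reductions in the range $1\ll r\ll\sqrt n$.

### New results

Following Duquesne and Winkel [5], call a set $A$ of trees *hereditary* if $t\in A$ whenever some $t_v\in A$. Put
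$$X_A(t)=\#\{v:t_v\in A\}.$$

For example, let $\mathcal S$ be a nonempty set of trees closed under taking fringe subtrees, and let one round delete every $v$ with $t_v\in\mathcal S$. The trees whose root survives $r$ rounds form a hereditary set $A_r$, and $X_{A_r}$ is the remaining size. This covers (L), (P), and the "leaves or cherries" reduction proposed as future work in [1].

For hereditary $A$, set $X=X_A(T_n)$ and
$$q=P(T\in A),\qquad m=E[\,|T|;\,T\notin A],\qquad N=nq^2,$$
$$\gamma^2=2qm-q(1-q)-\frac{(1-q)^2}{\sigma^2}.$$
With $x_k=(k-nq)/(\gamma\sqrt n)$ and $G_k=\varphi(x_k)/(\gamma\sqrt n)$, define
$$\Delta=\sum_{k\in\mathbb Z}|P(X=k)-G_k|,\qquad d_K=\sup_x\Big|P\Big(\frac{X-nq}{\gamma\sqrt n}\le x\Big)-\Phi(x)\Big|.$$

**Theorem 1.** There is $q_0=q_0(\xi)>0$ such that the following hold uniformly over all hereditary $A$ with $0<q\le q_0$.

**(a)** We have $\gamma\asymp1$. As $N\to\infty$,
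$$\Delta\to0,\qquad d_K\to0,\qquad EX=nq+o(\sqrt n),\qquad \operatorname{Var}X\sim\gamma^2n,$$
and $P(X=k)\sim G_k$ when $x_k$ is bounded.

**(b)** If $E\xi^3<\infty$, then for all $n$,
$$\Delta\le CN^{-1/2},\qquad d_K\asymp\min(1,N^{-1/2}).$$
Moreover, $nq-EX\asymp1/q$ for $N\ge N_0(\xi)$.

In the example above, $P(T\in A_r)\le P(\operatorname{height}(T)\ge r)\le C/r$. The condition $q\le q_0$ therefore excludes only boundedly many $r$. If the trees in $\mathcal S$ have bounded height, one round lowers the height by a bounded amount. Then $q$ has order $1/r$, and $N\to\infty$ means $r=o(\sqrt n)$.

In the setting of [1], this determines the dependence on $r$ completely.

**Corollary 2.** For plane trees and reduction (L), for all $n,r\ge1$ and with absolute constants,
$$\sup_x\left|P\left(\frac{R_{n,r}-n/(r+1)}{\sqrt{nr(r+2)/(6(r+1)^2)}}\le x\right)-\Phi(x)\right|\asymp\min\Big(1,\frac r{\sqrt n}\Big).$$

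By [1], $r$ rounds of (P) on plane trees give the same size distribution as $2^{r+1}-2$ rounds of (L). So the corollary also settles (P).

The next theorem includes (OL) and (OP), and describes the end of the Gaussian range. Define the following parameters.

| Reduction | $\alpha$ | $\eta$ | $\mu_r$ |
|---|---|---|---|
| (L) | $2/\sigma$ | $1$ | $P(\operatorname{height}(T)\ge r)$ |
| (OL) | $2/\sigma+\sigma$ | $1+\sigma^2/2$ | mean root degree of $T$ after $r$ rounds |
| (OP) | $\sigma$ | $1+\sigma^2/2$ | mean root degree of $T$ after $r$ rounds |

Let $e^*$ be the maximum of a normalized Brownian excursion $\mathbf e$.

**Theorem 3.** Assume only finite variance. For each of these three reductions, $\mu_r\sim\eta\alpha/(\sigma r)$ as $r\to\infty$, and the following hold as $n\to\infty$.

**(a)** If $r\to\infty$ and $r=o(\sqrt n)$, then
$$\frac{R_{n,r}-n\mu_r}{\sqrt n}\xrightarrow{d}\mathcal N\Big(0,\frac{\eta^2}{3\sigma^2}\Big).$$

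**(b)** If $r/(\alpha\sqrt n)\to\tau\in(0,\infty)$, then $\sigma R_{n,r}/(\eta\sqrt n)$ converges in distribution. The limit has an atom of mass $P(e^*\le\tau)$ at 0. On $(0,\infty)$ it has the density
$$\rho_\tau(x)=\frac1{\sqrt{2\pi}\,\tau^3x}\int_{\mathbb R}\exp\Big(-\frac{iu}{\tau^2}-\frac x\tau w\coth w\Big)\frac w{\sinh w}\,I_1\Big(\frac{xw}{\tau\sinh w}\Big)\,du,$$
where $w=\sqrt{-2iu}$ and $I_1$ is the modified Bessel function.

**(c)** If $r/\sqrt n\not\to0$, no affine normalization of $R_{n,r}$ converges to a nondegenerate normal law.

**Method and credit.** Hereditary reduction preserves the Galton–Watson property; see Neveu [6] and Duquesne–Winkel [5]. We also record the mass removed at each surviving vertex. The cycle lemma then expresses $P(X=k)$ through a two-dimensional random walk, and the main work is to control that walk uniformly in $A$. The factor $1/3$ in Theorem 3(a) has a continuous analogue in the central limit theorem for truncated variation [7], which we do not use.

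## 2. Standard facts

Let $f(z)=Ez^\xi$ and $g(z)=Ez^{|T|}$. Let $Z_l=\sum_{i\le l}(\xi_i-1)$, where the $\xi_i$ are independent copies of $\xi$. The Otter–Dwass formula and the local limit theorem [3; 8, Ch. VII] give, for $n\equiv1\pmod d$,
$$\pi_n:=P(|T|=n)=\frac{P(Z_n=-1)}n=\frac{d+o(1)}{\sigma\sqrt{2\pi}}\,n^{-3/2},\qquad \sup_jP(Z_l=j)\le\frac C{\sqrt{l+1}}.\tag{1}$$
The $o(1)$ is $O(n^{-1/2})$ if $E\xi^3<\infty$.

The *code* of a tree is its depth-first sequence of outdegrees. The cycle lemma says that a sequence of $n$ nonnegative integers with sum $n-1$ has exactly one cyclic shift that is a code. Applied to $(\xi_1,\dots,\xi_n)$ conditioned on $Z_n=-1$, it produces $T_n$. Fringe subtrees correspond to the cyclic segments of this sequence that are codes. In particular (see [3]),
$$E\,\#\{v:(T_n)_v=t\}=P(T=t)\,P(Z_{n-|t|}=0)/\pi_n\qquad(|t|\le n).\tag{2}$$

In the closed unit disc, $f(z)=z+(\sigma^2/2+o(1))(1-z)^2$ as $z\to1$. Since $g=zf(g)$, it follows that
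$$1-g(z)\sim\sqrt{2(1-z)}/\sigma.\tag{3}$$

Let $H(v)$ be the depth of $v$. Let $\Lambda(v)$ be the total number of right siblings of $v$ and of its ancestors; this is the value of the Łukasiewicz path at $v$. In $T$, Kolmogorov's estimate and the maximal inequality for nonnegative martingales give
$$P(\max H\ge r)\sim\frac2{\sigma^2r},\qquad P(\max\Lambda\ge r)\le\frac1{r+1}.\tag{4}$$

In $T_n$, the pair $n^{-1/2}(H,\Lambda)$, read in depth-first order, converges in distribution for the uniform topology to $(2\mathbf e/\sigma,\sigma\mathbf e)$. See [9] and, for finite variance, [10, Theorem 3 and its application to Galton–Watson trees]. Finally, $e^*$ has a continuous law with full support on $(0,\infty)$, and [11]
$$P(e^*>x)=2\sum_{j\ge1}(4j^2x^2-1)e^{-2j^2x^2}.\tag{5}$$

## 3. Blocks and uniform estimates

Throughout Sections 3–5, $A$ is hereditary and $0<q\le q_0$. We take $q_0\le\min(1/8,\,1/(2\sigma^2),\,1/d)$ and decrease it finitely many times. Put
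$$\nu_j=P(|T|=j,\ T\notin A),\qquad a(z)=\sum_j\nu_jz^j,\qquad\beta=qm.$$
The one-vertex tree is not in $A$, since otherwise $q=1$. Thus $\nu_1=p_0>0$. A *branch* of a tree is the fringe subtree at a child of its root.

**Lemma 4.** There is $c_1\in(0,1/2)$ such that $P(X\le c_1nq)\le Ce^{-cN}$. Consequently,
$$E[\,|T|^p;\,T\notin A]\le Cq^{1-2p}\quad(1\le p\le4),\qquad\text{and in particular }\beta\le C.\tag{6}$$

*Proof.* Consider the event that exactly one branch of $T$ lies in $A$. For $j\ge1$ it gives
$$P(X_A(T)\ge j+1)\ge f'(1-q)\,P(X_A(T)\ge j).$$
Since $f'(1-q)\ge1-\sigma^2q$, we obtain $P(X_A(T)\ge1/q)\ge cq$.

An infinite i.i.d. sequence $(\xi_i)$ is the concatenation of the codes of independent copies of $T$. With probability at least some $c_2>0$, one of the first $\lceil1/q\rceil$ copies has $X_A\ge1/q$. By (1), the total size of these copies exceeds $\ell$ with probability at most
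$$\lceil1/q\rceil\,E\min(|T|,\ell)/\ell\le C/(q\sqrt\ell).$$
Choose $\ell\asymp q^{-2}$ so that this is at most $c_2/2$. Call a window of length $\ell$ *good* if it contains the code of a tree with $X_A\ge1/q$. A window is good with probability at least $c_2/2$.

For large $N$, the first $\lfloor n/2\rfloor$ coordinates contain at least $cN$ disjoint windows. By Chernoff's bound, a fraction at least $c_2/4$ of them are good, except with probability $e^{-cN}$. By (1), conditioning on $Z_n=-1$ multiplies the probability of an event in these coordinates by at most $C$. Good windows give disjoint fringe subtrees of $T_n$, so $X\ge cN/q=cnq$ outside the exceptional event. For bounded $N$ the first claim is trivial.

Since $T_j\notin A$ means $X_A(T_j)=0$, we get $\nu_j\le Cj^{-3/2}e^{-cjq^2}$. Summation gives (6). ∎

For $t\in A$, the *block* $b(t)$ is obtained by replacing each branch that lies in $A$ by a stub. Let $D$ be the number of stubs and $M$ the number of other vertices.

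Let $B$ have the law of $b(T)$ given $T\in A$, and write $(M,D)$ for its statistics. By heredity, a tree outside $A$ has no branch in $A$. Therefore
$$K(z,\zeta):=E\,z^M\zeta^D=\frac{zf(a(z)+q\zeta)-a(z)}q.\tag{7}$$
Almost surely $M+D\equiv1\pmod d$. Formula (7) gives
$$ED=1,\quad\operatorname{Var}D=\sigma^2q,\quad P(D=1)=f'(1-q)\ge1-\sigma^2q,\quad P(D=0)\asymp q.\tag{8}$$

**Lemma 5.** Let $B_1,B_2,\dots$ be independent copies of $B$, with statistics $(M_i,D_i)$. Let $k\ge1$, and let $\Psi\ge0$ be a symmetric function of $k$ blocks. When $X=k$, evaluate $\Psi$ on the blocks of the $k$ fringe subtrees of $T_n$ that lie in $A$. Then
$$E[\Psi;\,X=k]=\frac q{k\pi_n}\,E\Big[\Psi(B_1,\dots,B_k);\ \sum_{i\le k}M_i=n,\ \sum_{i\le k}D_i=k-1\Big].\tag{9}$$

*Proof.* Let $\operatorname{wt}(b)$ be the product of $p_{\deg v}$ over the non-stub vertices of a block $b$. By heredity, filling its stubs with arbitrary trees of $A$ gives a tree of $A$ with block $b$. Hence $P(B=b)=\operatorname{wt}(b)\,q^{D(b)-1}$.

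For the same reason, listing blocks in depth-first order is a bijection from trees $t$ with $X_A(t)=k$ to sequences $(b_1,\dots,b_k)$ for which $(D(b_i))_i$ is a code. Under this bijection, $|t|=\sum M(b_i)$ and
$$P(T=t)=\prod_i\operatorname{wt}(b_i)=q\prod_iP(B=b_i),$$
because $\sum(D(b_i)-1)=-1$. The cycle lemma now gives (9). ∎

Define
$$U=q^2M-q-\beta(D-1),\qquad V=(U,\,D-1).$$
Subtracting this multiple of $D$ gives $U$ a fourth moment even when $\xi$ has only a second.

**Lemma 6.** The vector $V$ is centred and has covariance matrix $q\Sigma$, where
$$\Sigma=\begin{pmatrix}2\beta-q(1-q)&-(1-q)\\-(1-q)&\sigma^2\end{pmatrix},\qquad\det\Sigma=\sigma^2\gamma^2.$$
Moreover, $EU^4\le Cq$, and $q^{-1}E[|V|^2;|V|>L]\to0$ as $L\to\infty$, uniformly in $A$. If $E\xi^3<\infty$, then $E|V|^3\le Cq$.

*Proof.* Put $Y(t)=q^2|t|$ for $t\notin A$ and $Y(t)=-\beta$ for $t\in A$. Then $Y=Y(T)$ is centred, and $EY^2,EY^4\le Cq$ by (6).

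Let $J$ be the sum of $Y(\cdot)$ over the branches of $T$. Since $E\xi=1$ and $E\xi(\xi-1)=\sigma^2$,
$$EJ^j=EY^j\quad(j\le3),\qquad EJ^4=EY^4+3\sigma^2(EY^2)^2.$$
On $\{T\in A\}$ we have $q^2+J+\beta=U+q$ and $Y+\beta=0$. On the complement, $q^2+J=Y$. Consequently,
$$qE(U+q)^j=E(q^2+J+\beta)^j-E(Y+\beta)^j\qquad(1\le j\le4).$$
For $j=1,2,4$, the right side is respectively $q^2$, $2\beta q^2+q^4$ and $O(q^2)$. This gives $EU=0$, the entry $\Sigma_{11}$, and $EU^4\le Cq$.

The number of branches in $A$ vanishes when $T\notin A$. Independence of the branches therefore gives
$$qE[(U+q)D]=(q^2+\beta)q+E[Y;T\in A]=q^3.$$
Thus $E[UD]=-q(1-q)$, and (8) completes the computation of $\Sigma$.

Since $D$ is at most the root degree,
$$E[D(D-1);D>L]\le qE[\xi(\xi-1);\xi>L].$$
Together with $EU^4\le Cq$, this proves the uniform integrability. Finally, $E|U|^3\le(EU^2\,EU^4)^{1/2}\le Cq$, and (7) gives $ED(D-1)(D-2)=q^2f'''(1)$. With (8), this proves the last claim. ∎

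Put $\chi(\theta)=Ee^{i\theta\cdot V}$ and
$$\omega(u)=\min(u^2,|u|^{1/2}),\qquad\Omega=\{\theta:|\theta_1|\le\pi/(dq^2),\ |\theta_2|\le\pi\}.$$

**Lemma 7.** For $\theta\in\Omega$,
$$|\chi(\theta)|\le\exp\{-cq(\omega(\theta_1)+\theta_2^2)\}.\tag{10}$$
In particular, $cI\le\Sigma\le CI$ and $\gamma\asymp1$.

*Proof.* Put $s=q^2\theta_1$. We first show that
$$1-q-|a(e^{is})|\ge c\min(s^2q^{-3},|s|^{1/2})=cq\,\omega(\theta_1).\tag{11}$$
By (1), there are $c_0,L_0>0$ with $P(L\le|T|-1\le2L)\ge c_0L^{-1/2}$ for all $L\ge L_0$.

Suppose $0<|s|\le1/L_0$, and take $L=\min(1/|s|,\,c_0^2/(4q^2))$. For small $q_0$ we have $L\ge L_0$. Removing $A$ removes probability at most $q\le c_0L^{-1/2}/2$. Hence
$$(1-q)^2-|a(e^{is})|^2\ge\nu_1\sum_{L\le j-1\le2L}\nu_j\big(1-\cos(s(j-1))\big)\ge cs^2L^{3/2},$$
which gives (11) in this range.

If $1/L_0\le|s|\le\pi/d$, then $|g(e^{is})|\le1-c$, because $|T|$ has span $d$. Since $|a-g|\le q$, (11) holds there too when $q_0$ is small.

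By (7), $E[z^M;D=1]=zf'(a(z))$. Some $p_j$ with $j\ge2$ is positive, so (11) implies
$$1-|\chi(\theta)|\ge f'(1-q)-f'(|a(e^{is})|)\ge cq\,\omega(\theta_1).\tag{12}$$

Now put $\Theta(\theta)=1-|\chi(\theta)|^2=E[1-\cos(\theta\cdot(V-V'))]$, where $V'$ is an independent copy of $V$. Then $\Theta(\theta+\theta')\le2\Theta(\theta)+2\Theta(\theta')$. Using (8), we get
$$cq\theta_2^2\le2P(D=0)P(D=1)(1-\cos\theta_2)\le\Theta(0,\theta_2)\le2\Theta(\theta)+Cq\theta_1^2.$$
If $|\theta_1|\le1$, this and (12) give $\Theta(\theta)\ge cq\theta_2^2$. If $|\theta_1|>1$, the same bound follows directly from (12). Combining it with (12) and $|\chi|\le e^{-\Theta/2}$ proves (10).

Letting $\theta\to0$ in (10) gives $\Sigma\ge cI$. The upper bound follows from $\beta\le C$. ∎

## 4. A uniform local limit theorem

Let $S_k=V_1+\dots+V_k$ and $\kappa=kq$. Consider the points $\mathbf s\in\mathbb R^2$ that correspond to integer values of $(\sum M_i,\sum D_i)$ whose sum is congruent to $k$ modulo $d$. For such points put
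$$\hat{\mathbf s}=\mathbf s/\sqrt\kappa,\qquad P_k(\mathbf s)=\frac\kappa{dq^2}\,P(S_k=\mathbf s).$$
Let $\varphi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$.

**Lemma 8.** The following hold uniformly in $A$ and $\mathbf s$.

1. If $\kappa\ge\varepsilon>0$, then $P_k(\mathbf s)\le C_\varepsilon$. If $\kappa\ge1$, then $P_k(\mathbf s)\le C/(1+\hat s_1^4)$.
2. As $\kappa\to\infty$, $P_k(\mathbf s)-\varphi_\Sigma(\hat{\mathbf s})\to0$.
3. If $E\xi^3<\infty$ and $\kappa\ge1$, then $|P_k(\mathbf s)-\varphi_\Sigma(\hat{\mathbf s})|\le C\kappa^{-1/2}/(1+|\hat s_1|^3)$.

*Proof.* Put $F(\theta)=\chi(\theta/\sqrt\kappa)$, $Q(\theta)=\theta^{\mathsf T}\Sigma\theta/2$ and $\partial=\partial/\partial\theta_1$.

The pair $(\sum M_i,\sum D_i)$ lies in a coset of a sublattice of $\mathbb Z^2$ of index $d$. Fourier inversion on that coset, applied to the law of $S_k$ weighted by $\hat s_1^j$, gives
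$$(i\hat s_1)^jP_k(\mathbf s)=\frac1{4\pi^2}\int_{\sqrt\kappa\,\Omega}\partial^j(F^k)\,e^{-i\theta\cdot\hat{\mathbf s}}\,d\theta\qquad(0\le j\le4).\tag{13}$$
Since $\kappa\omega(u/\sqrt\kappa)\ge\min(1,\kappa^{3/4})\,\omega(u)$, the case $j=0$ and (10) prove the first assertion.

From now on let $\kappa\ge1$, so that $k\ge8$. On $\sqrt\kappa\,\Omega$,
$$\max(|F|,e^{-Q/k})^{k-4}\le\Gamma(\theta):=e^{-c(\omega(\theta_1)+\theta_2^2)}.\tag{14}$$
The function $\Gamma$ is integrable against every polynomial.

By Lemma 6, $|k\,\partial F|\le C|\theta|$, and $|k\,\partial^jF|\le C$ for $j=2,3,4$. Thus $|\partial^4(F^k)|\le C(1+|\theta|)^4\Gamma$. Formula (13) with $j=4$ completes part 1.

For part 2, Taylor's formula gives, for every $L>0$,
$$|k(F-1)+Q|\le CL|\theta|^3\kappa^{-1/2}+|\theta|^2q^{-1}E[|V|^2;|V|>L].$$
By Lemma 6, $F^k-e^{-Q}\to0$ for each $\theta$, uniformly in $A$. Dominated convergence in (13) proves part 2.

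Under a third moment, Taylor's formula and $E|V|^3\le Cq$ give
$$|\partial^j(k(F-1)+Q)|\le C\kappa^{-1/2}|\theta|^{3-j}\qquad(0\le j\le3).\tag{15}$$
Use (14), the bound $1/k\le\kappa^{-1/2}$, and $|x^l-y^l|\le l|x-y|\max(|x|,|y|)^{l-1}$. These give
$$|F^{k-j}-e^{-Q}|\le C\kappa^{-1/2}(1+|\theta|)^4\,\Gamma\qquad(0\le j\le3).$$
Insert this estimate and (15) into
$$\partial^3(F^k)=kF^{k-1}\partial^3F+3k(k-1)F^{k-2}\,\partial F\,\partial^2F+k(k-1)(k-2)F^{k-3}(\partial F)^3.$$
We obtain $|\partial^j(F^k-e^{-Q})|\le C\kappa^{-1/2}(1+|\theta|)^7\Gamma$ for $j=0,3$. The integrals of $|\partial^je^{-Q}|$ outside $\sqrt\kappa\,\Omega$ are $O(e^{-c\kappa})$. Comparing (13) with Gaussian Fourier inversion proves part 3. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Assume first that $N$ is large. For $k\ge1$, put
$$\varepsilon=N^{-1/2},\qquad y=\frac{k-nq}{\sqrt n}=\gamma x_k,\qquad\varrho=\frac k{nq}=1+\varepsilon y.$$
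The event on the right of (9) is $S_k=\mathbf s:=(q^2n-qk+\beta,\,-1)$, and $\kappa=\varrho N$. By (1) and (9),
$$\sqrt n\,P(X=k)=(1+o(1))\,\sigma\sqrt{2\pi}\,\varrho^{-2}P_k(\mathbf s),\qquad\hat{\mathbf s}=\varrho^{-1/2}(-y+\beta\varepsilon,\,-\varepsilon).\tag{16}$$
The $o(1)$ depends only on $n$, and is $O(n^{-1/2})$ under a third moment. The form of $\Sigma$ also gives
$$\sigma\sqrt{2\pi}\,\varphi_\Sigma(-y,0)=\sqrt n\,G_k.\tag{17}$$

### Part (a)

For bounded $y$, equations (16), (17) and Lemma 8(2) give $P(X=k)\sim G_k$.

For $k\ge c_1nq$, Lemma 8(1) gives
$$\sqrt n\,P(X=k)\le\frac C{\varrho^2+(y-\beta\varepsilon)^4}\le\frac C{1+y^4}.\tag{18}$$
The values $0\le k<c_1nq$ have $y^2\le N$, and their total probability is at most $Ce^{-cN}$. Thus $X^*=(X-nq)/(\gamma\sqrt n)$ satisfies
$$E[(X^*)^2;|X^*|>L]\le C/L+CNe^{-cN}\qquad(L\ge1).$$
This tail bound and the local estimate give $\Delta\to0$, $d_K\to0$, $EX^*\to0$ and $E(X^*)^2\to1$. Lemma 7 gave $\gamma\asymp1$.

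### Part (b): upper bounds

Let $|y|\le\sqrt N/2$. On $0\le u\le\varepsilon$, the function
$$u\mapsto(1+uy)^{-2}\,\varphi_\Sigma\big((1+uy)^{-1/2}(-y+\beta u,\,-u)\big)$$
has derivative bounded in absolute value by $C(1+|y|)^3e^{-cy^2}$. So (16), (17) and Lemma 8(3) give
$$\sqrt n\,|P(X=k)-G_k|\le\frac{C\varepsilon}{1+|y|^3}.$$
By (18), this also holds when $|y|>\sqrt N/2$ and $k\ge c_1nq$. For smaller $k$, use Lemma 4 and the Gaussian tail. Summing, we find for every $L\ge0$ that
$$\sum_{|x_k|\ge L}(1+|x_k|)\,|P(X=k)-G_k|\le\frac{C\varepsilon}{1+L}+Ce^{-cN}.\tag{19}$$

A Riemann sum differs from the corresponding integral by at most the mesh times the total variation of the integrand. Here the mesh is $O(n^{-1/2})=O(q\varepsilon)$. Thus (19) with $L=0$ shows that $\Delta$, $d_K$ and $|EX^*|$ are all at most $C\varepsilon$. In particular, $|EX-nq|\le C/q$.

### Part (b): lower bounds

Sum (2) over $t\notin A$ and use $\sum_j\nu_j=1-q$. This gives
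$$nq-EX=\sum_{j\ge1}\nu_j\,n\Big(\frac{P(Z_{n-j}=0)}{P(Z_n=-1)}-1\Big),\tag{20}$$
where the numerator is read as zero for $j>n$.

Put $\psi(s)=Ee^{is(\xi-1)}$ and
$$u_l=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\psi(s)^l\,ds.$$
The number $u_l$ is real, and equals $P(Z_l=0)$ when $d\mid l$. On the interval of integration, $|\psi(s)|\le e^{-cs^2}$. Also $1-\psi(s)\sim\sigma^2s^2/2$ at zero. Dominated convergence therefore gives
$$u_l-u_{l+1}\sim\frac d{2\sigma\sqrt{2\pi}}\,l^{-3/2}.$$
Furthermore,
$$P(Z_n=-1)-u_n=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}\psi(s)^n(e^{is}-1)\,ds=O(n^{-3/2}).$$
To see the last bound, write $e^{is}-1=is+O(s^2)$. Then use the oddness of $se^{-n\sigma^2s^2/2}$ and the estimate $|\psi(s)^n-e^{-n\sigma^2s^2/2}|\le Cn|s|^3e^{-cns^2}$.

It follows that the coefficient of each nonzero $\nu_j$ in (20) is at least $cj-C$ when $j\le n/2$. When $j>n/2$, it is at least $-n\ge-2j$. By (6),
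$$\sum_{j>n/2}j\nu_j\le\frac C{nq^3}=\frac C{qN}.$$
Also $m\ge c/q$, because $\gamma^2\ge0$. For small $q_0$ and large $N$, we conclude that
$$nq-EX\ge cm-C-\frac C{qN}\ge\frac cq.$$
In particular, $|EX^*|\ge c\varepsilon$.

Let $\operatorname{tr}_L(x)=\max(-L,\min(x,L))$. Integration by parts gives $|E\operatorname{tr}_L(X^*)|\le2Ld_K$. The function $(x-\operatorname{tr}_L(x))\varphi(x)$ is odd, and its total variation is bounded uniformly in $L$. Hence (19) implies
$$c\varepsilon\le|EX^*|\le2Ld_K+\frac{C\varepsilon}{1+L}+Ce^{-cN}+Cq\varepsilon.$$
Choose $L$ and $N_0$ large and $q_0$ small. Then $d_K\ge c\varepsilon$ for $N\ge N_0$.

For $N<N_0$, the upper bounds on $\Delta$ and $d_K$ are trivial. Since $X\ge0$, we also have $d_K\ge\Phi(-\sqrt N/\gamma)\ge c$. This proves Theorem 1. ∎

### Proof of Corollary 2

Take $A_r=\{t:\operatorname{height}(t)\ge r\}$ and $f(z)=1/(2-z)$. Then $a_0=0$ and $a_{r+1}(z)=zf(a_r(z))$. Evaluating and differentiating at $z=1$ gives, by induction,
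$$q_r=\frac1{r+1},\qquad m_r=\frac{r(r+2)}{3(r+1)},\qquad\gamma_r^2=\frac{r(r+2)}{6(r+1)^2}.$$
Theorem 1(b) covers all but finitely many $r$. For the remaining $r$, the upper bound is [1, Theorem 2]. The lower bound $c/\sqrt n$ holds because the standardized distribution function is constant on an interval of length $1/(\gamma_r\sqrt n)$ containing 0. ∎

## 6. Proof of Theorem 3

### 6.1. The associated hereditary sets

For (L), let $h(t)=1+\max H$, the number of rounds needed to delete $t$. For (OL) and (OP), let $h(t)$ be the number of rounds needed to reduce $t$ to its root.

Suppose $t$ has branches $t^1,\dots,t^j$. Let $\delta_i$ be the round in which the $i$th child of the root is deleted, and put $\delta_0=0$. For the two old reductions, $h(t)=\delta_j$ and
$$\delta_i=1+\max(\delta_{i-1},h(t^i))\quad\text{(OL)},\qquad\delta_i=\max(\delta_{i-1}+1,h(t^i))\quad\text{(OP)}.\tag{21}$$
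The second recursion uses the fact that one round of (OP) reduces a tree to its root exactly when the tree is a path. By induction, for $|t|>1$,
$$h(t)=\max_v\big(H(v)+\Lambda(v)\big)\quad\text{(OL)},\qquad h(t)=1+\max_v\Lambda(v)\quad\text{(OP)}.$$

In all three cases, $A=A_r=\{t:h(t)>r\}$ is hereditary. We use the earlier notation for this set. Section 2 gives
$$q\le C/r,\qquad h(T_n)/\sqrt n\xrightarrow{d}\alpha e^*.\tag{22}$$

Part (c) follows at once. If $r/\sqrt n\not\to0$, then $P(h(T_n)\le r)$ is bounded away from zero along a subsequence. On that event $R_{n,r}$ is constant. Atoms with mass bounded away from zero prevent convergence to a continuous law.

**Lemma 9.** As $r\to\infty$, we have $q\sim\alpha/(\sigma r)$ and $\gamma^2\to1/(3\sigma^2)$. For fixed $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$, and $w=\sqrt{2\lambda}$,
$$\frac{1-a(e^{-\lambda\sigma^2q^2})}q\to w\coth w.\tag{23}$$

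*Proof.* Call a tree of $A$ *minimal* if none of its branches is in $A$. The probability that $T$ is minimal is $f(1-q)-(1-q)\le Cq^2$. Every tree of $A$ has a minimal fringe subtree. So (1) and (2) give, for $L\ge1$,
$$P(T\in A,\ |T|\le L)\le Cq^2\sum_{0\le l\le L}P(Z_l=0)\le Cq^2\sqrt L.$$
For $L=\varepsilon r^2$, this is at most $C\sqrt\varepsilon/r$.

For sizes above $\varepsilon r^2$, apply (1), (22) and dominated convergence. Then let $\varepsilon\to0$. For real $\lambda\ge0$ this yields
$$\frac{\sigma r}\alpha\,E\big[e^{-\lambda\alpha^2|T|/r^2};\,T\in A\big]\to\int_0^\infty e^{-\lambda s}P(e^*>s^{-1/2})\frac{ds}{\sqrt{2\pi s^3}}=\frac{2w}{e^{2w}-1}.$$
To evaluate the integral for $\lambda>0$, insert (5) and use
$$\int_0^\infty\Big(\frac{b^2}s-1\Big)e^{-b^2/(2s)-\lambda s}\frac{ds}{\sqrt{2\pi s^3}}=we^{-bw}$$
with $b=2j$. This identity follows by differentiating in $b$ the Laplace transform $e^{-bw}$ of the Brownian first-passage density. At $\lambda=0$ the integral equals 1, by monotone convergence.

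Thus $q\sim\alpha/(\sigma r)$. Moreover, given $T\in A$, the variable $\sigma^2q^2|T|$ converges in distribution to the law with Laplace transform $2w/(e^{2w}-1)$. The transforms therefore converge for all $\operatorname{Re}\lambda\ge0$. Since $g(z)-a(z)=E[z^{|T|};T\in A]$, (3) shows that the limit in (23) is
$$w+\frac{2w}{e^{2w}-1}=w\coth w.$$

For real $\lambda>0$, (6) shows that the left side of (23) is $1+\lambda\sigma^2qm+O(\lambda^2)$, uniformly in large $r$. The right side is $1+2\lambda/3+O(\lambda^2)$. Letting $r\to\infty$ and then $\lambda\to0$ gives $qm\to2/(3\sigma^2)$. Hence $\gamma^2\to1/(3\sigma^2)$. ∎

### 6.2. Limit laws for $X=X_{A_r}(T_n)$

In case (a) we have $N\to\infty$. Theorem 1 and Lemma 9 give
$$(X-nq)/\sqrt n\xrightarrow{d}\mathcal N\big(0,1/(3\sigma^2)\big).\tag{24}$$

In case (b) we have $\sigma q\sqrt n\to1/\tau$. Let $k\sim x\sqrt n/\sigma$ with $x>0$, so that $k\sigma^2q\to x/\tau$. Put $z=e^{iu\sigma^2q^2}$ and $\zeta=e^{i\vartheta}$. By (9) and Fourier inversion,
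$$P(X=k)=\frac q{k\pi_n}\,\frac{d\sigma^2q^2}{4\pi^2}\int_{|u|\le\pi/(d\sigma^2q^2)}\int_{-\pi}^{\pi}\Big(\frac{K(z,\zeta)}\zeta\Big)^k\zeta\,z^{-n}\,d\vartheta\,du.\tag{25}$$
For fixed $u\ne0$, let $w=\sqrt{-2iu}$. Expanding $f$ to second order in (7) and using (23) gives
$$\begin{aligned}\frac{K(z,\zeta)}\zeta&=1+\frac{\sigma^2q}{2\zeta}\big((w\coth w-\zeta)^2-w^2\big)+o(q)\\&=1+\sigma^2q\Big(\frac\zeta2+\frac{w^2}{2\zeta\sinh^2w}-w\coth w\Big)+o(q).\end{aligned}$$
Since $kq$ is bounded away from zero, Lemma 7 supplies an integrable majorant in (25). The coefficient of $\zeta^{-1}$ in $\exp(y(\zeta+b^2/\zeta)/2)$ is $bI_1(yb)$. Dominated convergence therefore gives
$$\frac{\sqrt n}\sigma\,P(X=k)\to\rho_\tau(x).\tag{26}$$
This holds for every such sequence $k$, so it holds locally uniformly in $x>0$. Also $P(X=0)\to P(e^*\le\tau)$ by (22).

It remains to check that the atom and the density have total mass 1. Neither depends on the reduction, so we check this for (L).

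By (16) and Lemma 8(1), $P(X=k)\le Cn^{-1/2}(nq/k)^2$ for $k\ge1/q$. Hence $P(X>L\sqrt n)\le CN/L$ for large $L$, and no mass escapes to infinity. Also $X\ge h(T_n)-r$, so
$$P(0<X\le\varepsilon\sqrt n)\le P\big(r<h(T_n)\le r+\varepsilon\sqrt n\big).$$
The limit of the right side tends to zero with $\varepsilon$, so no further mass accumulates at zero. The total mass is therefore 1.

Consequently, for all three reductions, $\sigma X/\sqrt n$ converges to the law in Theorem 3(b). For (L) we have $R_{n,r}=X$ and $\mu_r=q$, so that case is complete.

### 6.3. Old leaves and old paths

For $t\in A_r$, let $W$ be the root degree after $r$ rounds. By (21), a child whose branch lies in $A_r$ survives, as do all its right siblings. The fate of each earlier child depends only on branches outside $A_r$. Thus $W$ is a function of the block $b(t)$. Counting surviving edges gives
$$R_{n,r}=1+\sum_{v:(T_n)_v\in A_r}W\big(b((T_n)_v)\big),\qquad\mu_r=q\,EW,$$
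where moments of $W$ refer to the random block $B$.

The root degree of $T$ is square integrable, and $q\to0$. Therefore
$$qEW^2\le E[(\text{root degree of }T)^2;\,T\in A_r]\to0.\tag{27}$$
By Cauchy–Schwarz and (8), $E[W;D\ne1]\le(\sigma^2qEW^2)^{1/2}\to0$.

A block $b$ with $D=1$ has probability $\operatorname{wt}(b)$. Fix its root degree $j$ and the position $i$ of its stub, and put independent copies of $T$ at the other positions. Almost surely, for all large $r$, none of these copies lies in $A_r$ and $W=j-i+1$. Since $W\le j$, dominated convergence gives
$$EW\to\sum_jp_j\frac{j(j+1)}2=1+\frac{\sigma^2}2=\eta.$$
With Lemma 9, this proves the asymptotic formula for $\mu_r$.

Write
$$R_{n,r}=1+X\,EW+\mathcal E,$$
where $\mathcal E$ is the sum of $W-EW$ over the $X$ blocks. By Section 6.2, it suffices to prove that $\mathcal E/\sqrt n\to0$ in probability.

Fix a large $L$. In case (a), let $\mathcal I=\{k:|k-nq|\le L\sqrt n\}$. In case (b), let $\mathcal I=\{k:\sqrt n/L\le k\le L\sqrt n\}$. In both cases,
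$$\lim_{L\to\infty}\limsup_{n\to\infty}P\big(X\notin\mathcal I\cup\{0\}\big)=0,$$
and $\mathcal E=0$ when $X=0$.

In the rest of the proof, constants may depend on $L$ and $\tau$. For $k\in\mathcal I$ and large $n$, we have $k\asymp nq$ and $kq\ge c$. By Lemma 8(1),
$$\sup_{\mathbf s}P(S_j=\mathbf s)\le Cq/k\qquad(j\ge\lfloor k/2\rfloor).$$

Apply (9) with $\Psi=\mathcal E^2$. Split the $k$ blocks into two halves, with sums $\mathcal E_1$ and $\mathcal E_2$, and use $\mathcal E^2\le2\mathcal E_1^2+2\mathcal E_2^2$. In each term, condition on the half being squared. The other half then satisfies the constraint in (9) with probability at most $Cq/k$. Therefore
$$E[\mathcal E^2;X=k]\le\frac q{k\pi_n}\cdot2k\operatorname{Var}W\cdot\frac{Cq}k\le C\sqrt n\;qEW^2.$$
There are $O(\sqrt n)$ values of $k$ in $\mathcal I$. By (27), $E[\mathcal E^2;X\in\mathcal I]=o(n)$. Hence $\mathcal E/\sqrt n\to0$ in probability, and Theorem 3 follows. ∎
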